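\documentclass[smallextended]{svjour3}
\smartqed
\usepackage[tbtags]{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Equal-fidelity surface for an $N$-level state and the nonexistence of equal-distance extended Bloch vectors beyond a qubit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Equal-fidelity surface for an $N$-level state}
\institute{}

\maketitle

\begin{abstract}
We determine the equal-fidelity surfaces of an arbitrary target state in any dimension $N$. For a target of rank $r$, the surface is part of an irreducible hypersurface of degree exactly $2^{r-1}$. For a full-rank target we obtain the exact distribution of the fidelity over Bloch space, which is a finite sum whenever the surface is complete. We then prove that the equal-distance description known for a qubit has no counterpart for $N\ge3$: a map into a Euclidean or separable Hilbert space that sends every equal-fidelity surface into a sphere about its target is constant. Hence no nonconstant continuous function of the fidelity is a positive definite kernel.
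\end{abstract}

\section{Introduction}
The fidelity~\cite{Uhlmann1976,Jozsa} is the usual measure of how well a quantum state reproduces a target. For a qubit its geometry is that of a hemisphere of $S^3$~\cite{Hubner,Uhlmann1992}. Lee, Kim and Moon~\cite{LKM} used this fact to show that the states of equal fidelity to a target form an ellipsoid, or a part of one, which is the projection of a set of equidistant extended Bloch vectors. For $N\ge3$ their vectors reproduce only the super-fidelity, an upper bound of the fidelity~\cite{Miszczak}.

Two questions therefore remain. What replaces the ellipsoid for $N\ge3$? Would some other choice of extended vectors restore the equal-distance picture? We answer both.

The closest earlier results that we know of are the following. On the first question, equations for the fidelity of two qutrits appear in Ref.~\cite{Miszczak}. The volume distribution of the fidelity has been computed for a pure target and for pairs of random states~\cite{ZS05}. For a general fixed target, the mean, the variance and an approximating gamma distribution of the squared Bures distance were obtained in Refs.~\cite{LAK,LK}. On the second question, the Bures metric has nonconstant curvature for $N\ge3$~\cite{Dittmann}, and the optimal Euclidean distortion of the Bures distance between unnormalized matrices is $\sqrt2$~\cite{Balan,Cahill,Blum}. On various manifolds, Gaussian functions~\cite{Jayasumana,DaCosta,Li} and powers~\cite{Venet} of the geodesic distance are known not to give valid kernels. These results concern particular functions of a distance. Our Theorem~\ref{T3} excludes all functions of the fidelity at once and assumes no regularity of the vectors.

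Section~\ref{BN} fixes the notation. In Sec.~\ref{EF} we derive the equation, the degree and the enclosed volume of an equal-fidelity surface. In Sec.~\ref{DEB} we show that equal-distance vectors do not exist for $N\ge3$ and give the best approximate ones. Section~\ref{SUM} is a summary.

\section{Basic notation}\label{BN}

\subsection{Fidelity}
The target $\rho_t$ has rank $r$ and eigenvalues $s_1\ge\dots\ge s_N\ge0$, and we work in its eigenbasis. For a state $\rho$ we write
\begin{equation}
X=\sqrt{\sqrt{\rho_t}\,\rho\sqrt{\rho_t}},\qquad F(\rho_t,\rho)=(\Tr X)^2=\big\|\sqrt{\rho}\sqrt{\rho_t}\big\|_1^2 .
\end{equation}
The eigenvalues of $X$ on the support of $\rho_t$ are $\chi_1,\dots,\chi_r$. The fidelity is symmetric and continuous. Since $F(\rho_t,\rho)\ge\Tr[\rho_t\rho]\ge s_N$, with equality for the last eigenvector, its range for a fixed target is $[s_N,1]$. The equal-fidelity surface is
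\begin{equation}
S_F=\{\rho:\ F(\rho_t,\rho)=F\}.
\end{equation}
The Bures distance is $D_B=(2-2\sqrt F)^{1/2}$, and the angle between two states is $\arccos\sqrt F\in[0,\pi/2]$.

\subsection{Generalized Bloch vector}
We expand $\rho=I/N+\sum_i\lambda_i\hat\lambda_i$ in generators of $SU(N)$ with $\Tr[\hat\lambda_i\hat\lambda_j]=2\delta_{ij}$. Degrees and volumes refer to the Bloch vector $\vec\lambda\in\mathbb R^{N^2-1}$, so the volume is the Hilbert--Schmidt volume. The extended Bloch vector of Refs.~\cite{LKM,Miszczak} is
\begin{equation}
\vec L_0(\rho)=\Big(\vec\lambda,\ \sqrt{(1-\Tr[\rho^2])/2}\Big).\label{L0}
\end{equation}
For $N=2$ it satisfies $|\vec L_0(\rho_1)-\vec L_0(\rho_2)|^2=1-F(\rho_1,\rho_2)$.

\section{Equal-fidelity surface for an $N$-level state in Bloch space}\label{EF}
Two extreme targets indicate what to expect. (\textbf{A}) For a pure target, $F=\Tr[\rho_t\rho]$, and $S_F$ lies in a hyperplane for every $N$. (\textbf{B}) For $\rho_t=I/N$, the surface is $\Tr\sqrt\rho=\sqrt{NF}$. This is a sphere for a qubit, but for $N\ge3$ the fidelity no longer fixes the purity~\cite{LKM}.

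To treat all targets together, we remove the square roots by multiplying over all signs, as is done for the $k$-ellipse~\cite{Nie}:
\begin{equation}
P(F,\rho)=\prod_{\epsilon\in\{\pm1\}^r}\Big(\sqrt F-\sum_{i=1}^r\epsilon_i\chi_i\Big).\label{P}
\end{equation}
The product is symmetric in the $\chi_i$, and even in each $\chi_i$ and in $\sqrt F$. It is therefore a polynomial in $F$ and the elementary symmetric functions $e_k$ of $\chi_1^2,\dots,\chi_r^2$. Up to sign these are the coefficients of the characteristic polynomial of $\rho_t\rho$, so $P$ is a homogeneous polynomial of degree $2^{r-1}$ in $(F,\rho)$. For $r=1,2,3$ it is
\begin{equation}
F-e_1,\qquad (F-e_1)^2-4e_2,\qquad \big[(F-e_1)^2-4e_2\big]^2-64Fe_3 .
\end{equation}

For a state $\rho$, the polynomial $P(\cdot,\rho)$ is monic with real roots $(\sum_i\epsilon_i\chi_i)^2$, and the largest root is the fidelity. A root of such a polynomial is the largest one exactly when all derivatives are nonnegative there, as the factorization and the Taylor expansion show. Thus
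\begin{equation}
S_F=\big\{\rho\ge0,\ \Tr\rho=1:\ P=0,\ \ \partial_F^kP\ge0\ \text{ for }1\le k<2^{r-1}\big\}.\label{SF}
\end{equation}
For a qubit with $\vec\lambda_t=(0,0,\lambda)$ and $0<\lambda<1/2$, the equation $P=0$ is the ellipsoid of Ref.~\cite{LKM}, and $\partial_FP\ge0$ is the condition $z\le(2F-1)/4\lambda$ found there. The next statement shows that Eq.~(\ref{P}) cannot be simplified for any target.

\begin{theorem}\label{T1}
Let $N\ge3$ and $s_N<F<1$. As a polynomial in the Bloch vector, $P(F,\rho)$ is irreducible over $\mathbb C$ and has degree exactly $2^{r-1}$. It divides every polynomial that vanishes on $S_F$.
\end{theorem}

\begin{proof}
Let $P_d$ be the restriction of $P$ to the complex matrices $\diag(p_1,\dots,p_N)$ of unit trace. Along the direction $E=\diag(1,-1,0,\dots,0)$, its coefficient of degree $2^{r-1}$ is $P(0,E)$. This is a product of numbers $\pm\sqrt{s_1}\pm i\sqrt{s_2}$ and is nonzero. So $P_d$ and $P$ both have degree $2^{r-1}$.

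By Eq.~(\ref{P}), the zero set of $P_d$ is the image under $p_j=z_j^2$ of
\begin{equation}
\Big\{z\in\mathbb C^N:\ \sum_j z_j^2=1,\ \ \sum_j\sqrt{s_j}\,z_j=\sqrt F\Big\}.
\end{equation}
Put $\vec n=(\sqrt{s_1},\dots,\sqrt{s_N})$ and $z=\sqrt F\,\vec n+y$ with $\vec n\cdot y=0$. The set becomes the quadric $y\cdot y=1-F\ne0$ in $N-1\ge2$ variables, which is irreducible. Its image is irreducible as well, so $P_d$ is a constant times a power of an irreducible polynomial.

On the open probability simplex the fidelity takes all values in $(s_N,1)$. Choose a point $p$ there with fidelity $F$. At $p$, the factor of Eq.~(\ref{P}) with all $\epsilon_i=1$ vanishes and the other factors are positive. The gradient of the vanishing factor has components $-\frac12\sqrt{s_j/p_j}$. It is normal to the simplex only if $p_j=s_j$ for all $j$, which $F<1$ excludes. So $P_d$ has a simple zero, and it is irreducible. Because $\deg P_d=\deg P$, a nontrivial factorization of $P$ would restrict to one of $P_d$. Hence $P$ is irreducible.

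Near the positive definite state $\diag(p)$, the real zeros of $P$ form a smooth hypersurface. It is contained in $S_F$, since the other factors stay positive. By the implicit function theorem and the identity theorem, a polynomial vanishing there vanishes on an open piece of the complex hypersurface $P=0$. By irreducibility it is a multiple of $P$. \qed
\end{proof}

Thus $S_F$ lies in a quadric only when $r\le2$. A full-rank qutrit target gives a quartic, and a full-rank two-qubit target gives a hypersurface of degree eight.

From now on in this section let $r=N$. The surface then has a simple parametrization. It is a form of the known description of Bures geodesics~\cite{Takatsu,BJL,Massart}, and we rederive what we need. Give the Hermitian matrices the inner product $\langle A,B\rangle_t=\mathrm{Re}\Tr[\rho_t^{-1}AB]$. Then $\|X\|_t=\|\rho_t\|_t=1$ and $\langle\rho_t,X\rangle_t=\sqrt{F(\rho_t,\rho)}$. Therefore $S_F$ consists of the states
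\begin{equation}
\rho=\rho_t^{-1/2}X^2\rho_t^{-1/2},\qquad X=\sqrt F\,\rho_t+\sqrt{1-F}\,Y\ge0,\label{par}
\end{equation}
where $Y$ runs over the sphere $\Tr Y=0$, $\|Y\|_t=1$.

We call $S_F$ complete if $X\ge0$ on this whole sphere. This happens exactly when $F\ge1-s_N$. Indeed, if $\rho$ is singular with support projector $\Pi$, the Cauchy--Schwarz inequality gives $F(\rho_t,\rho)\le\Tr[\Pi\rho_t]\le1-s_N$. The cap $\|X\|_t=1$, $\Tr X>\sqrt{1-s_N}$ thus contains no singular $X\ge0$. It is connected and contains $\rho_t>0$, so its closure consists of positive semidefinite matrices. Conversely, the choice $Y=\sqrt{s_N/(1-s_N)}\,(\rho_t-|N\rangle\langle N|)$ gives $X_{NN}<0$ when $F<1-s_N$. For a qubit, $s_N=1/2-\lambda$, and this is the threshold for spurious solutions in Ref.~\cite{LKM}.

We now compute the size of the surfaces. Let $f(F)$ be the probability density of $F(\rho_t,\rho)$ when $\rho$ is uniform over the set of states. Then $\int_F^1f$ is the fraction of the total volume enclosed by $S_F$. We use the abbreviations
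\begin{gather}
K=\frac{N(N-1)}2,\qquad \nu=\frac{N^2-1}2,\qquad C_N=\frac{2^{N-1}\,\Gamma(N^2)}{1!\,2!\cdots(N-1)!},\notag\\
\Delta(x)=\prod_{i<j}(x_i-x_j),\qquad \Omega(x)=\prod_ix_i\prod_{i<j}(x_i^2-x_j^2),\\
\mathcal D=\sum_{i<j}s_is_j\Big(\frac{\partial}{\partial x_i}-\frac{\partial}{\partial x_j}\Big)^2,\qquad
\omega_m=\frac{(\mathcal D^m\Omega)(x)\big|_{x=s}}{\Delta(s)}.\notag
\end{gather}
The numerator of $\omega_m$ is an antisymmetric polynomial in $s$, so $\omega_m$ is a symmetric polynomial.

\begin{theorem}\label{T2}
Let $N\ge2$ and let $\rho_t$ have full rank. If its eigenvalues are distinct, then for $0<F<1$
\begin{equation}
f(F)=\frac{C_N}{\Gamma(K)\,\Delta(s)\sqrt{F\det\rho_t}}\int\Omega(x)\,\big(1-F-|y|^2\big)^{K-1}\,d^{N-1}y .\label{fint}
\end{equation}
Here $x_j=\sqrt F\,s_j+\sqrt{s_j}\,y_j$, and the integral is over real $y\perp\vec n$ with $|y|^2\le1-F$ and all $x_j\ge0$. For any full-rank target and $F\ge1-s_N$,
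\begin{equation}
f(F)=\frac{C_N\,\pi^{(N-1)/2}}{\sqrt{\det\rho_t}}\sum_{m=0}^{\lfloor N^2/2\rfloor}\frac{\omega_m}{4^m\,m!\,\Gamma(\nu+m)}\,F^{\nu-m}(1-F)^{\nu+m-1}.\label{fsum}
\end{equation}
\end{theorem}

\begin{proof}
We start from two standard facts, which also underlie the moment calculations of Refs.~\cite{LAK,LK}. Let $W=GG^\dagger$, where the $N\times N$ matrix $G$ has independent standard complex Gaussian entries. First, $\rho=W/\Tr W$ is uniform and independent of $T=\Tr W$, and $\langle T^k\rangle=\Gamma(N^2+k)/\Gamma(N^2)$~\cite{ZS01}. Second, for distinct $s_j$ the eigenvalues $\mu_i>0$ of $\sqrt{\rho_t}\,W\sqrt{\rho_t}$ have a joint density proportional to $\Delta(\mu)\det[e^{-\mu_i/s_j}]$~\cite{James,IZ}.

Put $\ell=\sum_j\mu_j/s_j$. Expanding the determinant gives, for a symmetric function $\Phi$,
\begin{equation}
\langle\Phi\rangle=\frac1Z\int_{\mu\ge0}\Phi\,\Delta(\mu)\,e^{-\ell}\,d\mu,\qquad
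Z=\Delta(s)\det\rho_t\prod_{k=1}^{N-1}k!\,.
\end{equation}
The value $Z=\det[(N-k)!\,s_j^{N-k+1}]_{j,k}$ follows by integrating the Vandermonde determinant row by row.

Take $\Phi=(\sum_j\sqrt{\mu_j})^{2k}=T^kF(\rho_t,\rho)^k$. The function $\Phi\Delta$ is homogeneous of degree $k+K$. Replacing the weight $e^{-\ell}$ by $(1-\ell)^{K-1}/\Gamma(K)$ on $\ell\le1$ therefore turns a gamma integral over $\ell$ into a beta integral, and divides the result by $\Gamma(N+k+2K)=\Gamma(N^2+k)$. Hence
\begin{equation}
\langle F^k\rangle=\frac{\Gamma(N^2)}{Z\,\Gamma(K)}\int_{\mu\ge0,\ \ell\le1}\Big(\sum_j\sqrt{\mu_j}\Big)^{2k}\Delta(\mu)\,(1-\ell)^{K-1}d\mu .
\end{equation}
Now substitute $\mu_j=x_j^2$, with $x$ expressed through $(F,y)$ as in the theorem. Then
\begin{equation}
\sum_jx_j=\sqrt F,\qquad \ell=F+|y|^2,\qquad
\Delta(\mu)\,d\mu=2^{N-1}\,\Omega(x)\sqrt{\frac{\det\rho_t}{F}}\;dF\,dy .
\end{equation}
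So the right side of Eq.~(\ref{fint}) has the correct moments. A finite signed measure on $[0,1]$ is determined by its moments, which proves Eq.~(\ref{fint}).

For $y\perp\vec n$ we have $|y_j|\le\sqrt{1-s_j}\,|y|$. When $F\ge1-s_N$, the conditions $x_j\ge0$ therefore hold on the whole ball $|y|^2\le1-F$. For a polynomial $R$ on $\mathbb R^d$, Pizzetti's formula reads
\begin{equation}
\int_{|y|^2\le\delta}R(y)\,\frac{(\delta-|y|^2)^{K-1}}{\Gamma(K)}\,dy
=\pi^{d/2}\sum_m\frac{\delta^{K+d/2+m-1}\,(\nabla^{2m}R)(0)}{4^m\,m!\,\Gamma(K+d/2+m)} .
\end{equation}
It is verified by a Laplace transform in $\delta$, which turns both sides into $\zeta^{-K}\int R\,e^{-\zeta|y|^2}dy$. In our case $d=N-1$ and $K+d/2=\nu$. The Laplacian on $\vec n^\perp$ acts on functions of $x$ as
\begin{equation}
\sum_js_j\partial_j^2-\Big(\sum_js_j\partial_j\Big)^2=\mathcal D .\label{lap}
\end{equation}
Since $\Omega$ is homogeneous of degree $N^2$, the value of $\mathcal D^m\Omega$ at $x=\sqrt F\,s$ is $F^{N^2/2-m}\Delta(s)\,\omega_m$. This gives Eq.~(\ref{fsum}) for distinct eigenvalues. The law of the fidelity is weakly continuous in $\rho_t$ and the $\omega_m$ are polynomials, so the formula also holds for repeated eigenvalues. \qed
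\end{proof}

For a qubit, $\omega_0=s_1s_2$, $\omega_1=-6s_1s_2$ and $\omega_2=0$. Equation~(\ref{fsum}) then gives the enclosed fraction $8[F(1-F)]^{3/2}\sqrt{1-4\lambda^2}$, which is the relative volume of the ellipsoid of Ref.~\cite{LKM}.

For odd $N$, Eq.~(\ref{fsum}) is a polynomial in $F$. For a qutrit, put $u=s_1s_2+s_1s_3+s_2s_3$ and $q=u-s_1s_2s_3$. Applying $\exp(\frac12\sum_js_j\partial_j^2)$ to $\Omega=\det[x_j^{7-2k}]$ and setting $x=ts$ gives
\begin{equation}
\Delta(s)\det\rho_t\,\big[\,q\,t^9+(3+7u)\,t^7+30\,t^5+45\,t^3\,\big].
\end{equation}
By Eq.~(\ref{lap}), a further application of $\exp(-\frac12\partial_t^2)$ yields $\Delta(s)\sum_m\omega_mt^{9-2m}/(2^mm!)$. With $\delta=1-F\le s_3$, the result is
\begin{align}
f(F)=\pi\sqrt{\det\rho_t}\;\delta^3\big[&\,13440\,qF^4+1680\,(3+7u-36q)F^3\delta\notag\\
&+168\,(378q-147u-33)F^2\delta^2\notag\\
&+14\,(60+735u-1260q)F\delta^3+(945q-735u)\,\delta^4\,\big].
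\end{align}
In every dimension, the volume enclosed by $S_{1-\delta}$ for $\delta\to0$ is asymptotically proportional to $\delta^\nu\sqrt{\det\rho_t}\prod_{i<j}(s_i+s_j)$. This quantifies, for all $N$, the observation of Ref.~\cite{LKM} that a given fidelity is a much weaker requirement for a strongly mixed target than for a nearly pure one.

\section{Distance between extended Bloch vectors for $N\ge3$}\label{DEB}
In Eq.~(\ref{par}), the equal-fidelity states of one target are equidistant from it, but the vector $X$ and the inner product depend on that target. For a qubit, the single map $\vec L_0$ serves all targets. We now ask whether such a map exists for $N\ge3$. We allow any number of components and any relation between radius and fidelity, even one that depends on the target.

\begin{theorem}\label{T3}
Let $N\ge3$, and let $L$ be any map from the $N$-level states to $\mathbb R^m$ or to a separable real Hilbert space. Suppose that, for all states $\rho_t,\rho,\rho'$,
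\begin{equation}
F(\rho_t,\rho)=F(\rho_t,\rho')\ \Longrightarrow\ |L(\rho_t)-L(\rho)|=|L(\rho_t)-L(\rho')| .
\end{equation}
Then $L$ is constant.
\end{theorem}

The obstruction comes from a family of qutrit states. For orthonormal vectors $|0\rangle,|1\rangle,|2\rangle$ and $0\le a\le\pi/2$, let
\begin{equation}
\rho(a,\theta)=\cos^2\!a\,|0\rangle\langle0|+\sin^2\!a\,|\psi_\theta\rangle\langle\psi_\theta|,\qquad
|\psi_\theta\rangle=\cos\theta\,|1\rangle+\sin\theta\,|2\rangle .
\end{equation}
These states are block diagonal, so
\begin{equation}
\sqrt{F\big(\rho(a,\theta),\rho(b,\theta')\big)}=\cos a\cos b+|\cos(\theta-\theta')|\sin a\sin b .\label{fam}
\end{equation}
The right side has a corner at $\theta-\theta'=\pi/2$. We show that, after averaging over $a$ and $b$, a Hilbert-space distance cannot have such a corner. Closed curves, together with a transverse direction, were also used by Venet~\cite{Venet} to exclude powers of the distance on a cylinder.

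\begin{proof}
\emph{Step 1: the radius is a continuous function of the fidelity alone.}
Let $g_\rho(\alpha)$ be the squared distance from $L(\rho)$ to the image of any state at angle $\alpha$ from $\rho$. If $\rho$ and $\rho'$ are at angle $\alpha$, then $g_\rho(\alpha)=g_{\rho'}(\alpha)$.

Fix $0<\alpha\le\pi/2$. Two pure states at angle $\beta\le2\alpha$ can be written, in a suitable basis, as $\cos\frac\beta2|0\rangle\pm\sin\frac\beta2|1\rangle$. Both are at angle $\alpha$ from $\cos b\,|0\rangle+\sin b\,|2\rangle$, where $\cos b=\cos\alpha/\cos\frac\beta2$. Any two pure states are therefore joined by a finite chain of pure states with steps of angle $\alpha$. So all pure states share one function $g$. The triangle inequality gives
\begin{equation}
g(\beta)\le4g(\alpha)\qquad\text{for }\beta\le\min(2\alpha,\pi/2).
\end{equation}
There are uncountably many pure states and the Hilbert space is separable. Hence there are distinct pure states with arbitrarily close images, that is, $\inf_{\alpha>0}g(\alpha)=0$. It follows that $g(\beta)\to0$ as $\beta\to0$. Thus $L$ is continuous on the pure states, and $g$ is continuous on $[0,\pi/2]$.

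If $a\ge\alpha$, the state $\rho(a,\theta)$ is at angle $\alpha$ from $\rho(a-\alpha,\theta)$. If $a<\alpha$, it is at angle $\alpha$ from the pure state $\cos b\,|0\rangle+\sin b\,|\psi_{\theta+\pi/2}\rangle$ with $\cos b=\cos\alpha/\cos a$. Hence $g_{\rho(a,\theta)}=g$. Writing $\gamma(\cos\alpha)=g(\alpha)$, we obtain
\begin{equation}
\big|L(\rho(a,\theta))-L(\rho(b,\theta'))\big|^2=\gamma\big(\cos a\cos b+|\cos(\theta-\theta')|\sin a\sin b\big),\label{gam}
\end{equation}
where $\gamma$ is continuous on $[0,1]$ and $\gamma(1)=0$. In particular, $L$ is continuous on this family.

\emph{Step 2: an inequality for averages.}
Let $\phi\ge0$ be smooth with compact support in $(0,\pi/2)$. Define $M(\theta)=\int L(\rho(a,\theta))\,\phi(a)\,da$ and
\begin{equation}
H(c)=\iint\gamma(\cos a\cos b+c\sin a\sin b)\,\phi(a)\phi(b)\,da\,db .
\end{equation}
For $0<\theta<\pi/2$, put $U=M(0)-M(\theta)$ and $V=M(\frac\pi2)-M(\frac\pi2+\theta)$. Equation~(\ref{gam}) and the identity
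\[
2(x-y)\cdot(z-w)=|x-w|^2+|y-z|^2-|x-z|^2-|y-w|^2
\]
give $|U|^2=|V|^2=H(\cos\theta)-H(1)$ and $U\cdot V=H(\sin\theta)-H(0)$. By the Cauchy--Schwarz inequality,
\begin{equation}
|H(\sin\theta)-H(0)|\le H(\cos\theta)-H(1).\label{CS}
\end{equation}

\emph{Step 3: the right side of Eq.~(\ref{CS}) is $o(\theta)$.}
Use the coordinates $\xi=\sin\frac{a-b}2$ and $\eta=\sqrt{\sin a\sin b}$. The change of variables is a diffeomorphism of $(0,\pi/2)^2$ onto an open set, because for fixed $a-b$ the function $\eta$ has a positive derivative in $a+b$. It carries $\phi(a)\phi(b)\,da\,db$ to $w(\xi,\eta)\,d\xi\,d\eta$, where $w$ is smooth, even in $\xi$, and compactly supported in $0<\eta<1$. With $\varepsilon=\sin\frac\theta2$,
\[
\cos a\cos b+\cos\theta\sin a\sin b=1-2(\xi^2+\varepsilon^2\eta^2).
\]
Let $B(\xi,\eta)=\gamma(1-2\xi^2)\,w(\xi,\eta)$, where $\gamma(t)=\gamma(0)$ for $t<0$. Then $B$ is continuous with compact support, and $B(0,\eta)=0$.

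Since $w$ is smooth and even, $|\partial_\xi w|\le C|\xi|$. Hence $w(\sqrt{\xi^2+h^2},\eta)-w(\xi,\eta)=O(h^2)$ uniformly. Taking $h=\varepsilon\eta$, we get
\begin{align}
H(\cos\theta)-H(1)&=2\int_0^1\!d\eta\int_0^\infty\!\Big[B\big(\sqrt{\xi^2+\varepsilon^2\eta^2},\eta\big)-B(\xi,\eta)\Big]d\xi+O(\varepsilon^2)\notag\\
&=2\varepsilon\int_0^1\!\eta\,d\eta\int_0^\infty\!B(\varepsilon\eta v,\eta)\,J(v)\,dv+O(\varepsilon^2).
\end{align}
In the second line we substituted $\sqrt{\xi^2+\varepsilon^2\eta^2}=\varepsilon\eta v$ in the first term and $\xi=\varepsilon\eta v$ in the second. This gives $J(v)=-1$ for $v<1$ and $J(v)=v/\sqrt{v^2-1}-1$ for $v>1$. The function $J$ is absolutely integrable on $(0,\infty)$, so the last double integral tends to zero by dominated convergence. By Eq.~(\ref{CS}),
\begin{equation}
H(c)-H(0)=o(c)\qquad(c\downarrow0).\label{flat}
\end{equation}

\emph{Step 4: $\gamma$ vanishes.}
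For small $|c|$, the function $t=\cos a\cos b+c\sin a\sin b$ has $\partial_at<0$ near the support of $\phi(a)\phi(b)$. Using $(t,b)$ as coordinates, we obtain $H(c)=\int\gamma(t)\,\tilde w_c(t)\,dt$. The weight $\tilde w_c(t)$ does not depend on $\gamma$, is smooth in $(c,t)$, and is supported in a fixed compact subset of $(0,1)$.

To find its derivative at $c=0$, replace $\gamma$ by a smooth test function $\varphi$ and put $\kappa(x)=\phi(\arccos x)$. The chain rule gives
\[
\partial_c\int\varphi\,\tilde w_c\,dt\,\Big|_{c=0}=\iint\varphi'(xy)\,\kappa(x)\kappa(y)\,dx\,dy=-\int\varphi(t)\,Q'(t)\,dt,
\]
where $Q(t)=\int\kappa(x)\kappa(t/x)\,dx/x$. So $\partial_c\tilde w_c|_{c=0}=-Q'$, and Eq.~(\ref{flat}) becomes
\begin{equation}
\int_0^1\gamma(t)\,Q'(t)\,dt=0\label{weak}
\end{equation}
for every smooth $\kappa\ge0$ with compact support in $(0,1)$.

Fix such a function $\kappa_0\not\equiv0$, with associated function $Q_0$. For $0<\tau<1$, the choice $\kappa(x)=\kappa_0(x/\sqrt\tau)$ gives $Q(t)=Q_0(t/\tau)$. Equation~(\ref{weak}) then says that
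\[
\int\gamma(t)\,Q_0(t/\tau)\,\frac{dt}t=\int\gamma(\tau v)\,Q_0(v)\,\frac{dv}v
\]
has zero derivative in $\tau$. Normalize $\int Q_0\,dv/v=1$ and let the support of $\kappa_0$ shrink to the point $1$. The integral tends to $\gamma(\tau)$, so $\gamma$ is constant on $(0,1)$. By continuity $\gamma\equiv\gamma(1)=0$.

Finally, let $\rho$ be any state and $\psi$ a fixed pure state. There is a pure state $\psi'$ with $F(\psi,\psi')=F(\psi,\rho)$. Hence $|L(\psi)-L(\rho)|=|L(\psi)-L(\psi')|=0$. \qed
\end{proof}

Neither hypothesis can be dropped. For $N=2$ the map $\vec L_0$ is a counterexample, and in a nonseparable space one can assign orthonormal vectors to all states. The theorem has the following consequence for kernel methods.

\begin{corollary}
Let $N\ge3$ and let $k:[0,1]\to\mathbb R$ be continuous. If the matrix $[k(F(\rho_i,\rho_j))]$ is positive semidefinite for every finite set of $N$-level states, then $k$ is constant. The same holds if positivity is required only on vectors whose entries sum to zero.
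\end{corollary}

\begin{proof}
By Schoenberg's theorem~\cite{Schoenberg}, a symmetric kernel that vanishes on the diagonal and is negative semidefinite on vectors of zero sum is a squared Hilbert-space distance. So $k(1)-k(F(\rho,\rho'))=|L(\rho)-L(\rho')|^2$ for some map $L$. This map is continuous on a compact set, so its image spans a separable space. Theorem~\ref{T3} applies. \qed
\end{proof}

For example, no positive power of $F$ is a positive definite kernel on qutrit states, and neither is $\exp(-cD_B^{\,p})$ for any $c,p>0$. No positive power of $D_B$ is a Hilbert-space distance. By continuity, restricting to full-rank states does not change these conclusions.

We end by asking how closely the qubit relation $|L(\rho)-L(\rho')|=\sqrt{1-F}$ can be approximated. The vector $\vec L_0$ does not reach any constant factor. For $\rho(a,0)$ and $\rho(a,\pi/2)$ its distance is $\sin^2a$, whereas $\sqrt{1-F}\sim\sqrt2\,a$ as $a\to0$. The best factor is $\sqrt2$. This is an adaptation to normalized states of the results in Refs.~\cite{Balan,Cahill,Blum}, and we include the short argument.

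For the upper bound, take $L(\rho)=\sqrt\rho\in\mathbb R^{N^2}$ with the Hilbert--Schmidt norm. The known inequalities $F\le\Tr[\sqrt\rho\sqrt{\rho'}]\le\sqrt F$ hold, the first by H\"older's inequality $\|\sqrt\rho\sqrt{\rho'}\|_1\le\|\rho^{1/4}\|_4\|\rho^{1/4}\rho'^{1/4}\|_2\|\rho'^{1/4}\|_4$ and the second because the trace is at most the trace norm. Since $2-2\sqrt F\ge1-F$, they give
\begin{equation}
\sqrt{1-F}\le\big\|\sqrt\rho-\sqrt{\rho'}\big\|_2\le\sqrt2\,\sqrt{1-F}.\label{root}
\end{equation}

For the lower bound, let $N\ge3$ and suppose that $\sqrt{1-F}\le|L(\rho)-L(\rho')|\le A\sqrt{1-F}$ for all pairs of states. For even $n$, let $x_j=L(\rho(a,j\pi/n))$, with $j$ taken modulo $n$. Comparing discrete Fourier coefficients gives
\begin{equation}
\sin^2(\pi/n)\sum_j|x_{j+n/2}-x_j|^2\le\sum_j|x_{j+1}-x_j|^2 .
\end{equation}
By Eq.~(\ref{fam}), as $a\to0$ we have $1-F\sim2a^2$ for the pairs on the left and $1-F\sim2a^2(1-\cos\frac\pi n)$ for those on the right. Hence $A^2\ge1+\cos\frac\pi n$, and $n\to\infty$ gives $A\ge\sqrt2$.

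Theorem~\ref{T3} is not a consequence of such a distortion bound. For $0<p\le1$, the $p$th power of a Euclidean distance is again a Hilbert-space distance~\cite{Schoenberg}. Applied to Eq.~(\ref{root}), this gives a continuous injective map that places each equal-fidelity surface in a shell about its target whose radii have ratio $2^{p/2}$. The ratio can thus be made arbitrarily close to one, although it cannot equal one.

\section{Summary}\label{SUM}
We have extended the equal-fidelity ellipsoid of a qubit to every dimension and every target. The surface is given by Eq.~(\ref{SF}), and the minimal degree of its equation is $2^{r-1}$. For a full-rank target it is a complete quadratic image of a sphere exactly when $F\ge1-s_N$. In that range the density of the fidelity is the finite sum~(\ref{fsum}). Below the threshold we have the $(N-1)$-dimensional integral~(\ref{fint}), which we have not reduced to closed form.

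The equal-distance description is special to $N=2$. For $N\ge3$, no nonconstant extended Bloch vector with finitely or countably many components turns all equal-fidelity surfaces into equal-distance sets. The closest possible approximation to $\sqrt{1-F}$ is within a factor $\sqrt2$, and it is attained by $\sqrt\rho$.

\end{document}
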